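\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rmc}{\mathrm{c}}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\jap}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pointwise decay at thresholds]{A short proof of pointwise decay
at thresholds from a commutator identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the threshold decay estimates of Georgescu, Larenas and Soffer
from one integration by parts formula. We also find the exact range of
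parameters in which their higher-order estimate holds as stated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The rate at which a solution of a dispersive equation decays is usually
decided at the thresholds of its Hamiltonian $H$. For Schr\"odinger
operators the contribution of a threshold can be computed by expanding the
resolvent, as was done by Jensen and Kato \cite{JK}. Commutator methods
need no such expansion. They start from a self-adjoint operator $A$ which
satisfies Mourre's inequality \cite{Mo}
\[
E(J)[H,\ii A]E(J)\geq cE(J),\qquad c>0,
\]
where $E$ is the spectral measure of $H$, and they give pointwise in time
decay for energies inside the interval $J$ \cite{JMP,HSS}. Thresholds,
however, have to be excluded from $J$.

Georgescu, Larenas and Soffer \cite{GLS} showed that a threshold can be
included if the inequality is replaced by an identity
$[H,\ii A]=\theta(H)$, in which $\theta$ may have a simple zero at the
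origin. Let $\psi_u(t)=\braket{u}{\e^{\ii tH}u}$ and let $\ce$ be the set
of $u$ with $\psi_u\in L^2(\R)$. Their main result is the estimate
\begin{equation}\label{eq:first}
|\psi_u(t)|\leq C_u\jap{t}^{-1/2}\qquad\text{if } u,Au\in\ce
\end{equation}
\cite[Theorem 4.8]{GLS}, together with its higher-order form
\cite[Theorem 6.3]{GLS}, where $\theta$ is an elliptic symbol of order
$m\in[0,1]$ and $k$ is odd:
\begin{equation}\label{eq:higher}
|\psi_u(t)|\leq C_u\jap{t}^{-k/2}\qquad\text{if }
u=|H|^{(k-1)/4}v \text{ and } v,Av,\dots,A^kv\in\ce .
\end{equation}
Their proof rests on a Duhamel formula for $[\e^{\ii tH},A]$, on a calculus
of iterated commutators acting on trace class operators, and on the
structure of $\ce$ as a normed space. High and low energies require two
different inductions. At low energy one obtains weighted $L^2$ bounds for
$\psi_u$ and $\psi_u'$, and a lemma on Fourier integrals converts these into
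pointwise bounds. Larenas and Soffer \cite{LS} follow the same route for
perturbed Hamiltonians. Richard and Tiedra de Aldecoa
\cite[Section 2.2]{RT} obtain integer rates $t^{-n}$ for more general
$\theta$, on vectors which carry a factor $\theta(H)^n$.

Here we deduce \eqref{eq:first} and \eqref{eq:higher} from the relation
\begin{equation}\label{eq:idea}
\e^{\ii t\lambda}
=\frac{1}{1+\ii t\lambda}\Big(1+\lambda\frac{\dd}{\dd\lambda}\Big)
\e^{\ii t\lambda}.
\end{equation}
The commutator identity allows us to integrate it by parts against a
spectral measure. The denominator never vanishes, so the same formula
serves at all energies. Each integration by parts gains a factor
$\jap{t\lambda}^{-1}$, and the Cauchy--Schwarz inequality ends the proof.
None of the tools listed above is needed, and no result of \cite{GLS} is
used. Regularized operators like the one in \eqref{eq:idea} are a
well-known device in the method of stationary phase, see for example
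\cite[Chapter 8]{BCD}; our contribution is their use in this setting.

The statement \eqref{eq:higher} needs a correction. Its proof in \cite{GLS}
uses that the high-energy part of $u$ belongs to $D(A^k)$, which does not
follow from the assumptions on $v$. What we prove is therefore the
following.
\begin{itemize}
\item[a)] Estimate \eqref{eq:first} holds under exactly the hypotheses of
\cite{GLS} (Theorem \ref{th:first}).
\item[b)] So does \eqref{eq:higher} if $4mk\geq k-1$, in particular for all
$k$ if $m\geq1/4$. With the tacit high-energy assumption of \cite{GLS}, it
holds for all $m$ and $k$ (Theorem \ref{th:higher}).
\item[c)] Without that assumption, \eqref{eq:higher} is false whenever
$4mk<k-1$ (Section \ref{s:counter}).
\end{itemize}
Sections \ref{s:states}--\ref{s:higher} replace the original argument.
Section \ref{s:counter} and the Appendix serve only to decide when the
tacit assumption can be dropped.

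\section{Self evanescent states}\label{s:states}

Let $H$ be a self-adjoint operator with spectral measure $E$ on a Hilbert
space $\ch$, whose scalar product is antilinear in the first variable. We
write $E_w(J)=\|E(J)w\|^2$ and $\jap{x}=(1+x^2)^{1/2}$. For a bounded Borel
function $\alpha$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
2|\braket{a}{\alpha(H)b}|\leq\int|\alpha|\,\dd E_a+\int|\alpha|\,\dd E_b .
\end{equation}
Since $|\psi_w(t)|\leq\|w\|^2$, we consider only $|t|\geq1$. Constants never
depend on $t$.

The elements of $\ce$ are called \emph{self evanescent} in \cite{GLS}. As
$\psi_w$ is the Fourier transform of $E_w$, Plancherel's theorem shows that
$w\in\ce$ if and only if $E_w$ has a density in $L^2(\R)$. We use this only
through the next lemma.

\begin{lemma}\label{lm:eva}
If $w\in\ce$ and $k\geq1$, then
$\int|\lambda|^{(k-1)/2}\jap{t\lambda}^{-k}\,\dd E_w\leq C|t|^{-k/2}$.
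\end{lemma}

\begin{proof}
The squared $L^2(\R)$ norm of the integrand is
$|t|^{-k}\int|x|^{k-1}\jap{x}^{-2k}\dd x$, and this integral is finite.
Apply the Cauchy--Schwarz inequality.
\end{proof}

\section{A commutator formula}\label{s:comm}

Let $A$ be a second self-adjoint operator and let $R(z)=(H-z)^{-1}$. The
condition $H\in C^1(A)$ means that, for $z\notin\R$, the operator $R(z)$
preserves $D(A)$ and $[A,R(z)]$ extends to a bounded operator. The form
$[H,\ii A]$ on $D(A)\cap D(H)$ then has a unique continuous extension $H'$
to $D(H)$ \cite[Theorem 6.2.10]{ABG}. We assume from now on that
$H\in C^1(A)$ and $H'=\theta(H)$, where $\theta\in C^1(\R)$ has bounded
derivative. Thus
\begin{equation}\label{eq:form}
\ii\braket{Hx}{Ay}-\ii\braket{Ax}{Hy}=\braket{x}{\theta(H)y},
\qquad x,y\in D(A)\cap D(H).
\end{equation}
We need the familiar rule $[\varphi(H),\ii A]=(\theta\varphi')(H)$, cf.\
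\cite[Proposition 3.8]{GLS}, only for $\varphi$ of compact support. In this
case it has a short direct proof.

\begin{lemma}\label{lm:comm}
If $\varphi\in C^1_\rmc(\R)$ and $a,b\in D(A)$, then
\begin{equation}\label{eq:comm}
\braket{a}{(\theta\varphi')(H)b}
=\ii\braket{a}{\varphi(H)Ab}-\ii\braket{Aa}{\varphi(H)b}.
\end{equation}
\end{lemma}

\begin{proof}
Take $x=R(\bar z)a$ and $y=R(z)b$ in \eqref{eq:form}, so that
$Hx=a+\bar zx$ and $Hy=b+zy$. The two terms with a factor $z$ cancel, and
what remains is \eqref{eq:comm} for the function $(\lambda-z)^{-1}$. By
linearity, \eqref{eq:comm} holds for all translates of the Poisson kernel
\[
P_\varepsilon(\lambda)=\frac{1}{2\pi\ii}
\Big(\frac{1}{\lambda-\ii\varepsilon}-\frac{1}{\lambda+\ii\varepsilon}\Big),
\qquad 0<\varepsilon\leq1,
\]
and by Fubini's theorem it holds for $P_\varepsilon*\varphi$. This function
and its derivative $P_\varepsilon*\varphi'$ are bounded by
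$C\jap{\lambda}^{-2}$ uniformly in $\varepsilon$, and they tend pointwise
to $\varphi$ and $\varphi'$ as $\varepsilon\to0$. Since
$|\theta|\leq C\jap{\lambda}$, dominated convergence applies.
\end{proof}

\section{First-order decay}\label{s:first}

Suppose in addition that $\lambda=\eta(\lambda)\theta(\lambda)$ with
$\eta\in C^1(\R)$. We set
\[
\delta=\lambda\frac{\dd}{\dd\lambda},\qquad
s(\lambda)=\frac{1}{1+\ii t\lambda},\qquad
I(\alpha;a,b)=\braket{a}{\alpha(H)\e^{\ii tH}b},
\]
and note that
\begin{equation}\label{eq:s}
|s|=\jap{t\lambda}^{-1}\leq1,\qquad \ii t\lambda s=1-s,\qquad
\delta s=s^2-s .
\end{equation}
We also fix $\chi\in C^\infty_\rmc(-2,2)$ equal to $1$ on $[-1,1]$ and put
$\chi_r(\lambda)=\chi(\lambda/r)$. Since $\delta$ commutes with dilations,
each $\delta^j\chi_r$ is bounded uniformly in $r>0$.

The following is our integration by parts formula.

\begin{lemma}\label{lm:parts}
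Let $M\alpha=\ii\eta s\alpha$ and
$L\alpha=\theta'\eta s\alpha-\delta(s\alpha)$. If $\alpha\in C^1_\rmc(\R)$
and $a,b\in D(A)$, then
\begin{equation}\label{eq:parts}
I(\alpha;a,b)=I(L\alpha;a,b)+I(M\alpha;a,Ab)-I(M\alpha;Aa,b).
\end{equation}
\end{lemma}

\begin{proof}
This is \eqref{eq:comm} for $\varphi=\eta s\alpha\e^{\ii t\lambda}$.
Indeed, $\theta\eta=\lambda$ and $\theta\eta'=1-\theta'\eta$, so
\[
\e^{-\ii t\lambda}\theta\varphi'
=(1-\theta'\eta)s\alpha+\delta(s\alpha)+(1-s)\alpha
=\alpha-L\alpha. \qedhere
\]
\end{proof}

\begin{theorem}\label{th:first}
Suppose that $H\in C^1(A)$ and $H'=\theta(H)$, where $\theta\in C^1(\R)$ is
real and $\theta'$ is bounded. Suppose also that
$\inf_{|\lambda|\geq\varepsilon}|\theta(\lambda)|>0$ for each
$\varepsilon>0$ and that $\lambda/\theta(\lambda)$ has an extension
$\eta\in C^1(\R)$. Then $|\psi_u(t)|\leq C_u\jap{t}^{-1/2}$ for every
$u\in D(A)$ with $u,Au\in\ce$.
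\end{theorem}

\begin{proof}
We have $|\eta|\leq C\jap{\lambda}$, so \eqref{eq:s} gives, uniformly in
$r$,
\[
|L\chi_r|+|M\chi_r|\leq C\jap{\lambda}\jap{t\lambda}^{-1}
\leq C\big(\jap{t\lambda}^{-1}+|t|^{-1}\big).
\]
Take $\alpha=\chi_r$ and $a=b=u$ in \eqref{eq:parts}, use \eqref{eq:cs},
and let $r\to\infty$. We obtain
\[
|\psi_u(t)|\leq
C\int\big(\jap{t\lambda}^{-1}+|t|^{-1}\big)\,\dd(E_u+E_{Au}),
\]
which is $\mathcal{O}(|t|^{-1/2})$ by Lemma \ref{lm:eva} with $k=1$.
\end{proof}

\section{Decay of higher order}\label{s:higher}

Let $S^\mu$ be the space of $c\in C^\infty(\R)$ with
$|c^{(j)}(\lambda)|\leq C_j\jap{\lambda}^{\mu-j}$ for all $j\geq0$. In this
section we make the hypothesis of \cite[Theorem 6.3]{GLS}:
\begin{itemize}
\item[(S)] $H\in C^1(A)$ and $H'=\theta(H)$, where $\theta\in S^m$ with
$0\leq m\leq1$. The symbol $\theta$ is elliptic, that is,
$\liminf_{|\lambda|\to\infty}|\lambda|^{-m}|\theta(\lambda)|>0$. It has no
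zero in $\R\setminus\{0\}$, and $\lambda/\theta(\lambda)$ has an extension
$\eta\in C^\infty(\R)$.
\end{itemize}
Then $\eta\in S^{1-m}$ and $\theta'\in S^0$. The factor gained by one
integration by parts is now
$\omega(\lambda)=\jap{\lambda}^{1-m}\jap{t\lambda}^{-1}$. For each fixed
$\rho\geq1$ it satisfies
\begin{equation}\label{eq:omega}
\omega\leq C_\rho\jap{t\lambda}^{-1}\ \text{ if }|\lambda|\leq2\rho,
\qquad
\omega\leq C|t|^{-1}|\lambda|^{-m}\ \text{ if }|\lambda|\geq1 .
\end{equation}

\begin{proposition}\label{pr:iter}
Assume {\rm(S)}, and let $k\geq1$ be an integer and $w\in D(A^k)$. For
$\alpha\in C^\infty_\rmc(\R)$ we have
\begin{equation}\label{eq:iter}
I(\alpha;w,w)=\sum_{p+q\leq k}I(\alpha_{pq};A^pw,A^qw)
\quad\text{with}\quad
|\alpha_{pq}|\leq C\omega^k\sum_{j\leq k}|\delta^j\alpha| .
\end{equation}
For every $E_w$-integrable $\alpha\in C^\infty(\R\setminus\{0\})$ we have,
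with integrals over $\R\setminus\{0\}$,
\begin{equation}\label{eq:main}
\Big|\int\alpha\,\e^{\ii t\lambda}\,\dd E_w\Big|
\leq C\sum_{j,p\leq k}\int\omega^k|\delta^j\alpha|\,\dd E_{A^pw}.
\end{equation}
The constants depend only on $k$ and $\theta$.
\end{proposition}

\begin{proof}
Applying \eqref{eq:parts} $k$ times, we write $I(\alpha;w,w)$ as a sum of
$3^k$ terms $\pm I(T\alpha;A^pw,A^qw)$, where $p+q\leq k$ and $T$ is a
product of $k$ factors $L$ or $M$. Each factor is a differential operator
of order at most one in $\delta$. Its coefficients are finite sums of
functions $cs^\ell$, with $\ell\geq1$ and $c\in S^{1-m}$ independent of
$t$. Such sums are $\mathcal{O}(\omega)$, and their class is stable under
$\delta$ because $\delta s=s^2-s$ and $\delta S^{1-m}\subset S^{1-m}$. By
the Leibniz rule, $T=\sum_{j\leq k}\mathcal{O}(\omega^k)\delta^j$. This
proves \eqref{eq:iter}.

To get \eqref{eq:main}, apply \eqref{eq:iter} and \eqref{eq:cs} to
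$(\chi_r-\chi_{1/r})\alpha$. The $\delta$-derivatives of the cutoff are
bounded uniformly in $r$, so we may let $r\to\infty$.
\end{proof}

\begin{theorem}\label{th:higher}
Assume {\rm(S)} and let $k\geq1$ be an integer. Let
$u=|H|^{(k-1)/4}v\in\ch$, where $v\in D(A^k)$ and $A^pv\in\ce$ for
$0\leq p\leq k$. Then $|\psi_u(t)|\leq C_u\jap{t}^{-k/2}$ in each of the
following cases:
\begin{itemize}
\item[(i)] $4mk\geq k-1$;
\item[(ii)] $u$ agrees at high energy with some $w\in D(A^k)$, that is,
$E(\{|\lambda|>\rho\})(u-w)=0$ for some $\rho\geq1$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $n=(k-1)/2$, so that $\dd E_u=|\lambda|^n\dd E_v$, and take $\rho=1$ in
case (i). Then
\[
\psi_u(t)=\int|\lambda|^n\chi_\rho\,\e^{\ii t\lambda}\,\dd E_v
+\int(1-\chi_\rho)\,\e^{\ii t\lambda}\,\dd E_u .
\]
We have $\delta|\lambda|^n=n|\lambda|^n$, and $E_v(\{0\})=0$ because
$v\in\ce$. By \eqref{eq:main}, \eqref{eq:omega} and Lemma \ref{lm:eva}, the
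first integral is bounded by
\[
C\sum_{p\leq k}\int|\lambda|^n\jap{t\lambda}^{-k}\,\dd E_{A^pv}
\leq C|t|^{-k/2}.
\]
The second integral is $\mathcal{O}(|t|^{-k})$. In case (ii) we may replace
$E_u$ by $E_w$ in it, and the bound follows from \eqref{eq:main} and
\eqref{eq:omega}. In case (i) it is Lemma \ref{lm:high}.
\end{proof}

\begin{remark}
Condition (ii) is the one used tacitly in \cite{GLS}. If $mk\geq n$, and so
for all $k$ if $m\geq1/2$, neither the splitting nor Lemma \ref{lm:high} is
needed. Indeed, then
$|\lambda|^n\omega^k\leq C(|\lambda|^n\jap{t\lambda}^{-k}+|t|^{-k})$, and
the theorem follows at once from \eqref{eq:main} with $\alpha=|\lambda|^n$,
$w=v$, and Lemma \ref{lm:eva}.
\end{remark}

\section{Examples}\label{s:examples}

\subsection{Example 1: \textnormal{The free Schr\"odinger equation}}

Let $H=-\Delta$ in $L^2(\R^d)$ and let $A$ generate the dilations, so that
$H'=2H$ and $m=1$. Theorems \ref{th:first} and \ref{th:higher} apply
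without restriction. One may also use \eqref{eq:main} directly, with
$\alpha=1$:
\[
|\psi_u(t)|\leq C\sum_{p\leq k}\int_{\R^d}
\jap{t|\xi|^2}^{-k}\,|\widehat{A^pu}(\xi)|^2\,\dd\xi .
\]
For a Schwartz function $u$ and $k>d/2$ this gives the familiar rate
$|t|^{-d/2}$.

\subsection{Example 2: \textnormal{Loss of decay at high energy}}
\label{s:counter}

Let $k$ be odd with $4mk<k-1$, so that $k\geq3$, and set $n=(k-1)/2$. Let
$\theta$ be any real symbol as in (S), for instance
$\lambda\jap{\lambda}^{m-1}$ or $\jap{\lambda}^m$. We show that
\eqref{eq:higher} can fail.

In $L^2(\R,\dd\lambda)$ let $H$ be multiplication by $\lambda$. Then
$\ce=L^2\cap L^4$. Since $\theta'$ is bounded, the vector field $\theta$
has a global flow $\xi_\tau$, which defines a unitary group
$\e^{-\ii\tau A}f=(\xi_\tau')^{1/2}f\circ\xi_\tau$. On $C^\infty_\rmc(\R)$
we have
\[
A=\ii\theta\frac{\dd}{\dd\lambda}+\frac{\ii}{2}\theta',\qquad
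[A,R(z)]=-\ii\theta(H)R(z)^2,\qquad [H,\ii A]=\theta(H).
\]
This space is invariant under the group, hence a core for $A$. It is also
invariant under $R(z)$ and a core for $H$. Therefore $H\in C^1(A)$ and
$H'=\theta(H)$.

Choose $g\in C^\infty_\rmc(0,1)$, $g\neq0$, and set
\[
v=\sum_{j\geq1}g_j,\qquad
g_j(\lambda)=j\,2^{-jn/2}g\big(j^4(\lambda-2^j)\big).
\]
The $g_j$ are supported in the disjoint intervals $[2^j,2^j+j^{-4}]$, and
\[
|A^pg_j|\leq Cj^{1+4k}\,2^{j(mk-n/2)},\qquad 0\leq p\leq k .
\]
As $mk<n/2$, the series $\sum_jA^pg_j$ converge in $L^2\cap L^4$. Hence
$v\in D(A^k)$ and $A^pv\in\ce$ for $p\leq k$. The function
$u=|\lambda|^{n/2}v$ has size $j$ on the $j$-th interval. Thus
$\|u\|^2\leq C\sum_j j^{-2}<\infty$, but $u$ is not essentially bounded.
If \eqref{eq:higher} held, then $\psi_u$ would be integrable, because
$k\geq3$. Since $\psi_u$ is the Fourier transform of $|u|^2$, the function
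$u$ would be bounded, a contradiction.

\section{Appendix}

It remains to treat high energies when condition (ii) is not assumed.

\begin{lemma}\label{lm:high}
Assume {\rm(S)}, let $n=(k-1)/2$, and suppose that $mk\geq n/2$. If
$v\in D(A^k)$ and $u=|H|^{n/2}v\in\ch$, then
$\int(1-\chi)\e^{\ii t\lambda}\,\dd E_u=\mathcal{O}(|t|^{-k})$.
\end{lemma}

\begin{proof}
Write $1-\chi=\sum_r\beta_r$, where $r=2,4,8,\dots$ and
$\beta_r=\chi_r-\chi_{r/2}$. Choose a smooth $\zeta$ supported in
$1/4\leq|\lambda|\leq4$ and equal to $1$ for $1/2\leq|\lambda|\leq2$. Set
$\zeta_r(\lambda)=\zeta(\lambda/r)$, $v_r=\zeta_r(H)v$ and
$\Pi_r=E(\{r/4\leq|\lambda|\leq4r\})$.

Since $A$ is self-adjoint, Lemma \ref{lm:comm} says that $\varphi(H)$
preserves $D(A)$ and that $A\varphi(H)=\varphi(H)A+\ii(\theta\varphi')(H)$
there. Iterating this, we get $v_r\in D(A^k)$. The functions
$(\theta\frac{\dd}{\dd\lambda})^j\zeta_r$ which appear are bounded
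uniformly in $r$, because $\theta\in S^1$. This gives the first of the
bounds
\[
\|\jap{A}^kv_r\|\leq C\sum_{p\leq k}\|\Pi_rA^pv\|,\qquad
r^{n/2}\|v_r\|\leq C\|\Pi_ru\|,
\]
and the second is clear. H\"older's inequality for the spectral measure of
$A$ gives $\|\jap{A}^pf\|\leq\|f\|^{1-p/k}\|\jap{A}^kf\|^{p/k}$, hence
$\|A^pv_r\|\|A^qv_r\|\leq\|v_r\|\|\jap{A}^kv_r\|$ if $p+q\leq k$. Using
\eqref{eq:iter}, \eqref{eq:omega} and $n-mk\leq n/2$, we obtain
\begin{align*}
\Big|\int\beta_r\,\e^{\ii t\lambda}\,\dd E_u\Big|
=\big|I(|\lambda|^n\beta_r;v_r,v_r)\big|
&\leq C|t|^{-k}r^{n-mk}\|v_r\|\|\jap{A}^kv_r\|\\
&\leq C|t|^{-k}\Big(\|\Pi_ru\|^2+\sum_{p\leq k}\|\Pi_rA^pv\|^2\Big).
\end{align*}
Since $\sum_r\Pi_r\leq5$, summation over $r$ proves the lemma.
\end{proof}

\end{document}
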